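# Dynamic Forest Canonization under Polylogarithmic Changes is in DynFO

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study forests on $n$ vertices that are modified by batches of edge insertions, edge deletions and recolourings. We prove that first-order formulas can maintain a canonical labelling if every batch has polylogarithmic size. In particular, tree isomorphism is in DynFO under such batches. Constant-depth updates were previously known only for batches of constant size, and the best update circuits for polylogarithmic batches had depth $O(\log\log n)$. Our batch size is optimal. More generally, for batches of size $k\le 2^{\sqrt{\log n}}$ we determine the update depth to be $\Theta(1+\log k/\log\log n)$.

## 1 Introduction

The *tree isomorphism problem* asks whether two given trees, or forests, agree up to a renaming of their vertices. The more general *canonization problem* asks for a renaming that turns isomorphic inputs into identical ones. Both can be solved in logarithmic space [14], and tree isomorphism is complete for that class [13]. Neither can be solved from scratch by circuits of constant depth and polynomial size.

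The situation is different if the input changes over time and auxiliary data may be stored. Etessami [10] showed that tree isomorphism can be maintained in constant depth when one edge is inserted or deleted per step. It is natural to ask how many simultaneous changes constant depth can absorb. Lower bounds for parity rule out more than polylogarithmically many. This limit is attained for undirected reachability [8] and for regular languages [20].

For tree isomorphism, a gap has remained. Datta, Khan, Mukherjee, Tschirbs, Vortmeier and Zeume [6] handle polylogarithmic batches in depth $O(\log\log n)$, while their survey of known bounds [6, Table 1] lists only constant-size batches for constant depth. We close this gap, and we do so for canonization.

**Main theorem.** *A canonical labelling of a coloured forest can be maintained by uniform $\mathrm{AC}^0$-circuits with auxiliary data of polynomial size, under batches of polylogarithmically many changes.*

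The graph need not be a forest at all times. The algorithm reports whether it is one, and provides the labelling whenever it is.

We use the framework of Patnaik and Immerman [18], in which the auxiliary data consists of relations that are redefined by first-order formulas after every change. The problems that can be maintained in this way form the class DynFO.

**Main theorem, rephrased.** *Forest canonization and forest isomorphism are in* DynFO *under changes of size $(\log n)^c$, for every constant $c$.*

The same proof gives the optimal update depth for a wide range of batch sizes (Theorem 12). For example, depth $O(\log\log n)$ suffices for batches of size $(\log n)^{O(\log\log n)}$, which also improves the bound of [6] for that depth. The main theorem further extends to graphs with a feedback vertex set of bounded size (Corollary 11).

Our proof uses several known ideas. Miller and Reif [15] encode trees by irreducible polynomials. Arvind, Datta, Faris and Khan [2] obtained a univariate encoding from Eisenstein's criterion, and we use a variant of theirs. Storing large numbers by their residues is familiar from dynamic reachability [7]. We also use periodic recomputation [9] and the small-structure technique [6, 8, 20]. Our contribution is a reduction of a whole batch of changes to small arithmetic formulas, together with a way to recover canonical labels from their values.

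**Outline.** Section 2 fixes notation and Section 3 sketches the proof. Section 4 defines fingerprints and the canonical labelling. Section 5 describes the stored data and the effect of a batch. Sections 6 and 7 show how to obtain fingerprints and labels after a batch, and complete the proof of the main theorem. Section 8 treats larger batches.

## 2 Preliminaries and Notations

**Graphs and trees.** Graphs are simple and undirected, with vertex set $[n]=\{0,\dots,n-1\}$. Every vertex $v$ has a colour $c(v)\in[n]$. Isomorphisms preserve colours and, for rooted trees, the root. We write $|T|$ for the number of vertices of $T$. Logarithms have base 2. We assume that $n$ is sufficiently large, since the finitely many remaining graphs can be handled by one fixed formula.

Let $F$ be a forest. By $F[u]$ we denote the component of $u$, rooted at $u$. For an edge $au$, the *branch* $F[a\to u]$ is the component of $F-a$ that contains $u$, rooted at $u$.

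A *canonical labelling* assigns to each forest $G$ a permutation $\lambda_G$ of $[n]$ such that isomorphic forests yield the same relabelled forest $\lambda_G(G)$.

**Dynamic complexity.** First-order formulas have access to $\le$, $+$ and $\times$ on $[n]$. They correspond to uniform $\mathrm{AC}^0$ [3]. Polynomially bounded numbers are represented by tuples of vertices, and their bits are first-order definable.

Initially, the input graph has no edges and every vertex has colour 0. A *change of size $k$* consists of at most $k$ operations, each of which inserts an edge, deletes an edge or recolours a vertex. A *dynamic program* has a fixed set of auxiliary relations with first-order definable initial values. After each change, these relations are redefined by first-order formulas from their old values and the new input. A problem is in DynFO under changes of size $k$ if some such program always holds its answer in designated relations.

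**Logarithmic space.** Sorting, iterated addition, paths in forests and spanning forests [19] can be computed in logarithmic space. We need two further published results.

**Fact 1** ([4, 5, 12]). *Given a formula over $+$ and $\times$ whose leaves are natural numbers in binary, and a number $m$ in binary, the value of the formula modulo $m$ can be computed in logarithmic space.*

**Fact 2** ([16]). *For $q\ge7$ we have $\operatorname{lcm}(1,\dots,q)\ge2^q$.*

**Small structures.** A *table over* $C\subseteq[n]$ consists of a fixed number of functions $C^j\to[n^j]$, for a constant $j$. It is encoded by listing $C$ and all function values in binary. The next lemma is a form of Nepomnjaščiĭ's theorem [17], see also [1, 6, 20]. We include a proof because we need its dependence on $|C|$.

**Lemma 3.** *Let $f$ be a logspace-computable function that maps tables over a set to tables over the same set. Let $N=N(n)\le 2^{O(\sqrt{\log n})}$ be first-order definable. Suppose that a set $C$ and a table over $C$ are first-order definable, possibly with parameters.*

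*Then $O(1+\log N/\log\log n)$ iterations of a first-order formula decide whether $|C|\le N$ and, if so, define the value of $f$ on the table. For polylogarithmic $N$, a single first-order formula suffices.*

*Proof.* Let $R=N^2\lceil\log n\rceil+7$. If $|C|\le N$, the product of the positive differences of elements of $C$ is less than $2^R$. By Fact 2, some $q\le R$ does not divide this product, so reduction modulo $q$ is injective on $C$. A formula can find the least $q\le R$ that is injective on $C$. If there is none, then $|C|>N$.

Write the elements of $C$ and the table entries into an array indexed by residues modulo $q$. This gives a string of length $R^{O(1)}$ whose bits are first-order definable. On this string, a logspace machine can count $C$ and compute any requested bit of the value of $f$. It runs for $R^{O(1)}$ steps, and its configurations have $O(\log R)=O(\sqrt{\log n})$ bits.

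Let $b=\lceil\sqrt{\log n}\rceil$. A sequence of $b$ configurations fits into a constant number of variables. Thus the relation "leads to in $b^{i+1}$ steps" is first-order definable from the relation "leads to in $b^i$ steps". The whole computation is covered after $O(\log R/\log b)=O(1+\log N/\log\log n)$ rounds. ∎

In particular, a formula can add polylogarithmically many definable numbers.

## 3 Proof Overview

The algorithms of [10] and [6] store which *contexts*, that is, trees with a hole, are isomorphic. Combining two contexts requires guessing where they meet in the other tree, which takes $\Theta(\log n)$ bits. A first-order formula can make only constantly many such guesses at once, and so [6] combines the pieces in $O(\log\log n)$ rounds. We avoid these guesses by processing each forest on its own.

**(1) Fingerprints.** Every rooted tree has a polynomial that determines it up to isomorphism. We represent this polynomial by polynomially many residues, which can be handled in parallel. The polynomial of a tree depends affinely on the polynomial of any of its subtrees. For each residue, a context is therefore described by just two numbers.

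**(2) Small formulas.** We store these numbers for all contexts of a recent snapshot. The current forest consists of polylogarithmically many contexts and bundles of branches of the snapshot. Each residue is then the value of an arithmetic formula of polylogarithmic size, to which Lemma 3 applies.

**(3) Labels.** The label of a vertex is its preorder number after sorting all siblings by their fingerprints. This number is a sum along a path, which may be long. We place larger subtrees first. Apart from the length of the path, the sum then has at most $\log n$ non-zero terms, and each term is a stored value with few corrections.

## 4 Fingerprints for Rooted Trees

Let $T$ be a rooted tree with root $v$, and let $T_1,\dots,T_d$ be the subtrees at the children of $v$. Define
$$Q_T(x)=x\prod_{i=1}^d Q_{T_i}(x)+4c(v)+2 .\tag{1}$$

**Lemma 4** (cf. [2]). *The polynomial $Q_T$ has degree $|T|$ and non-negative integer coefficients, and $Q_T(1)\le(4n)^{|T|}$. Moreover, $Q_T=Q_{T'}$ if and only if $T$ and $T'$ are isomorphic.*

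*Proof.* By induction, $Q_T$ is monic of degree $|T|$ with non-negative coefficients, and $Q_T\equiv x^{|T|}\pmod 2$. Also by induction, $Q_T(1)\le(4n)^{|T|-1}+4n-2\le(4n)^{|T|}$. The constant term $4c(v)+2$ is not divisible by 4. Hence $Q_T$ is irreducible over $\mathbb Q$ by Eisenstein's criterion.

Isomorphic trees clearly have the same polynomial. Conversely, the constant term of $Q_T$ determines $c(v)$ and thereby the product $\prod_iQ_{T_i}$. Its factors are monic and irreducible, so the product determines their multiset. By induction, this multiset determines the subtrees $T_i$ up to isomorphism and order. ∎

A *test* is a pair $\tau=(\xi,m)$ with $0\le\xi\le n$ and $2\le m\le n^2$. For a polynomial $P$, let $P[\tau]=P(\xi)\bmod m$. The *fingerprint* of $T$ consists of $|T|$ and the numbers $Q_T[\tau]$ for all tests $\tau$.

**Lemma 5.** *Two rooted trees with at most $n$ vertices have the same fingerprint if and only if they are isomorphic.*

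*Proof.* For $0\le\xi\le n$ and $n\ge9$, Lemma 4 gives $0\le Q_T(\xi)\le(4n^2)^n<2^{n^2}$. By Fact 2, this number is determined by its residues modulo $2,\dots,n^2$. A polynomial of degree at most $n$ is determined by its values at $0,\dots,n$. The claim now follows from Lemma 4. ∎

For rooted trees with vertices in $[n]$, we write $T\prec T'$ in each of the following cases:

- $|T|>|T'|$;
- $|T|=|T'|$, and $Q_T[\tau]<Q_{T'}[\tau]$ for the lexicographically first test at which these values differ;
- the fingerprints agree, and the root of $T$ is smaller than the root of $T'$.

This is a strict linear order on the pairs formed by an isomorphism type and a root vertex. It is first-order definable from the fingerprints.

**Definition 6 (Labelling).** Let $G$ be a forest. The *canonical root* of a component is its vertex $r$ with $\prec$-least $G[r]$. Root every component at its canonical root. Order the components by $\prec$, and order the children of each vertex by $\prec$ on their subtrees. Let $\lambda_G(v)$ be the number of vertices before $v$ in the preorder traversal of this ordered forest.

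By Lemma 5, the names of vertices are used only to break ties between isomorphic rooted trees. Isomorphic forests therefore give isomorphic ordered forests, and so the same forest $\lambda_G(G)$. Thus $\lambda$ is a canonical labelling.

## 5 Effects of Changes on Forests

We now fix a forest $F$, which plays the role of the snapshot. We first describe what is stored about $F$, and then how a similar graph is assembled from parts of $F$.

### 5.1 Contexts and the stored data

Let $a,b$ be vertices at finite distance at least 2 in $F$. The *context* $K(a,b)$ is the component of $F-\{a,b\}$ that contains the inner vertices of the path from $a$ to $b$. It is rooted at the neighbour of $a$ on this path. For a rooted tree $T$, let $K(a,b)\circ T$ be obtained by making the root of $T$ a child of the neighbour of $b$ on the path.

Applying (1) along the path yields polynomials $\alpha_{ab},\beta_{ab}$ that do not depend on $T$ and satisfy
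$$Q_{K(a,b)\circ T}=\alpha_{ab}\,Q_T+\beta_{ab}.\tag{2}$$

The *data of $F$* consists of $F$ itself and the following information, for all tests $\tau$.

- **(D1)** All distances in $F$. They determine which vertices lie on which paths.
- **(D2)** The fingerprints of all trees $F[u]$ and all branches $F[a\to u]$.
- **(D3)** For every vertex $a$ and every interval $I\subseteq[n]$, the sum of the sizes $|F[a\to u]|$ and the value $\big(\prod_u Q_{F[a\to u]}\big)[\tau]$. Here $u$ ranges over the neighbours of $a$ in $I$.
- **(D4)** For every context, the numbers $|K(a,b)|$, $\alpha_{ab}[\tau]$ and $\beta_{ab}[\tau]$.
- **(D5)** For every branch at a vertex $a$, the total size of all branches at $a$ up to and including it in the order $\prec$. Likewise, for every component, the total size of all components up to and including it, with components rooted at their canonical roots.

**Lemma 7.** *The data of $F$ can be computed in logarithmic space. For the initial input graph it is first-order definable.*

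*Proof.* Equation (1) describes a formula of size $O(n)$ for each tree, so Fact 1 gives the residues in (D2) and (D3). For (D4), evaluate the formula for $K(a,b)\circ T$ with $0$ and with $1$ in place of $Q_T$. By (2), the results are $\beta_{ab}[\tau]$ and $(\alpha_{ab}+\beta_{ab})[\tau]$. The remaining items require only paths in forests, comparisons and sums.

The initial graph has no branches and no contexts. Every $F[u]$ has the polynomial $x+2$, and its entry in (D5) is $u+1$. ∎

### 5.2 Skeletons

Let $G$ be any coloured graph on $[n]$. A vertex is *marked* if its colour or its neighbourhood is different in $F$ and $G$. Let $M$ be the set of marked vertices, and fix a set $X\supseteq M$.

Let $H$ be the union of all paths of $F$ with both ends in $X$, including paths of length 0. Within each component of $F$, the graph $H$ is empty or a tree whose leaves are in $X$. Let
$$S=X\cup\{v:\ v\text{ has degree at least 3 in }H\}.$$
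Then $|S|\le2|X|$. A *link* is a path of $H$ between two distinct vertices of $S$ with no inner vertex in $S$. There are at most $|S|$ links. An $F$-neighbour $u$ of a vertex $a\in S$ is *pendant* if $au$ is not an edge of $H$.

The *skeleton* $\Sigma$ is the multigraph on $S$ with two kinds of edges:

- the edges of $G$ that have both ends in $S$, and
- one *long edge* $ab$ for each link of length at least 2 with ends $a$ and $b$.

Given $X$ and (D1), all these objects are first-order definable.

**Lemma 8.** *The graph $G$ is obtained from $\Sigma$, coloured as in $G$, by*

1. *replacing every long edge $ab$ by $K(a,b)$ together with its two edges to $a$ and $b$,*
2. *attaching to every $a\in S$ the branches $F[a\to u]$ for its pendant neighbours $u$, and*
3. *adding the components of $F$ that are disjoint from $X$.*

*Proof.* No vertex outside $S$ is marked. Hence $G-S=F-S$, including colours, and the edges between $S$ and its complement are the same in both graphs. Let $K$ be a component of $F-S$. Since $F$ is acyclic, different edges from $K$ to $S$ have different ends in $S$. The path of $F$ between two such ends runs through $K$ and lies in $H$.

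If $K$ had three edges to $S$, these paths would give a vertex of $K$ of degree at least 3 in $H$. This contradicts $K\cap S=\emptyset$. Three cases remain.

- If $K$ has two edges to $S$, ending in $a$ and $b$, then the path from $a$ to $b$ is a link and $K=K(a,b)$.
- If $K$ has exactly one edge $au$ to $S$, then $K=F[a\to u]$. As $K$ contains no vertex of $X$, the neighbour $u$ is pendant.
- If $K$ has no edge to $S$, it is a component of $F$ that is disjoint from $X$.

Conversely, the inner vertices of a link lie in a component of the first kind. If $u$ is a pendant neighbour of $a$, then $F[a\to u]$ contains no vertex of $H$, so it is a component of the second kind. A component of $F$ that is disjoint from $X$ is of the third kind. ∎

## 6 Maintaining Isomorphism Information for Subtrees

Suppose that $G$ is a forest and that $r,v$ lie in the same component. We write $T_{r,v}$ for the subtree of $G[r]$ rooted at $v$. In particular, $T_{r,r}=G[r]$.

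**Proposition 9.** *Suppose that $|M|\le N$ for a fixed polylogarithmic bound $N$. Given $G$ and the data of $F$, first-order formulas decide whether $G$ is a forest. If it is, they define the distances in $G$ and the fingerprints of all trees $T_{r,v}$.*

*Proof.* Treat $r$, $v$ and a test $\tau=(\xi,m)$ as parameters, and let $X=M\cup\{r,v\}$. Let $C$ consist of $S$ and all $H$-neighbours of vertices in $S$. Then $|C|=O(N)$.

Consider a vertex $a\in S$ with $H$-neighbours $u_1<\dots<u_d$. Its pendant neighbours are exactly its $F$-neighbours in the intervals
$$[0,u_1),\ (u_1,u_2),\ \dots,\ (u_d,n),$$
or in the single interval $[n]$ if $d=0$. We form a table over $C$ that contains

- the skeleton, the colours of its vertices in $G$, and the parameters,
- the length and the entries from (D4) for each long edge, in both directions, and
- the entries from (D3) for the above intervals, for each $a\in S$.

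This table is first-order definable. By Lemma 3, it suffices to compute the required information from the table in logarithmic space.

By Lemma 8, $G$ is a forest if and only if $\Sigma$ is one, where two parallel edges count as a cycle. In that case, $r$ and $v$ are connected in $G$ if and only if they are connected in $\Sigma$. Their distance is the total length of the edges on the skeleton path between them.

Now assume that they are connected, and root their skeleton component at $r$. For a vertex $a$ of this component, let $p_a$ be the total size of the branches at its pendant neighbours. Let $P_a$ be the product of the polynomials of these branches. The number $p_a$ is a sum of table entries, and $P_a[\tau]$ is a product of table entries modulo $m$.

For a long edge $ab$, let $s_{ab}=|K(a,b)|$. For every other skeleton edge, use $s_{ab}=0$, $\alpha_{ab}=1$ and $\beta_{ab}=0$. Lemma 8 and equations (1) and (2) give
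$$|T_{r,a}|=1+p_a+\sum_b\big(s_{ab}+|T_{r,b}|\big),$$
$$Q_{T_{r,a}}=x\,P_a\prod_b\big(\alpha_{ab}\,Q_{T_{r,b}}+\beta_{ab}\big)+4c(a)+2,$$
where $b$ ranges over the children of $a$ in the skeleton.

Each child is used once in each equation. Unfolding the equations from $a=v$ therefore gives two formulas of size $O(|S|)$, which can be written down in logarithmic space. The first has the value $|T_{r,v}|$. In the second, substitute $\xi$ for $x$ and the stored residues for the coefficients. Its value modulo $m$ is then $Q_{T_{r,v}}[\tau]$. Both formulas can be evaluated by Fact 1. ∎

## 7 Maintaining a Canonical Labelling

We next pass from fingerprints to labels.

**Proposition 10.** *Under the assumptions of Proposition 9, if $G$ is a forest, then $\lambda_G$ is first-order definable from $G$ and the data of $F$.*

*Proof.* By Proposition 9 and (D2), formulas can compare any of the trees $T_{r,v}$, $F[u]$ and $F[a\to u]$ with respect to $\prec$. They can therefore define the canonical roots of $G$ and of $F$. The distances give the paths and the parent relation in each $G[r]$.

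Let $r$ be the canonical root of the component of $v$. Let $\operatorname{off}(r)$ be the total size of the components of $G$ that precede $G[r]$. For a child $b$ of a vertex $a$ in $G[r]$, let $\operatorname{left}(a,b)$ be the total size of the subtrees at the children of $a$ that precede $b$. By the definition of preorder,
$$\lambda_G(v)=\operatorname{off}(r)+\operatorname{dist}_G(r,v)+\sum_{(a,b)}\operatorname{left}(a,b),\tag{3}$$
where $(a,b)$ ranges over the edges of the path from $r$ to $v$, directed away from $r$.

If $\operatorname{left}(a,b)>0$, then some sibling precedes $b$, and its subtree is at least as large as that of $b$. Hence $|T_{r,a}|>2|T_{r,b}|$. Subtree sizes decrease along the path, so the sum in (3) has at most $\log n$ non-zero terms. By Lemma 3, it remains to define $\operatorname{left}$ and $\operatorname{off}$.

**The numbers $\operatorname{left}(a,b)$.** Call an $F$-neighbour $u$ of $a$ *clean* if $F[a\to u]$ contains no vertex of $M\cup\{r\}$. All vertices of such a branch have the same colours and edges in $G$ as in $F$. Thus $u$ is a child of $a$ in $G[r]$, and $T_{r,u}=F[a\to u]$.

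Let $U_F$ be the set of $F$-neighbours of $a$ that are not clean. The branches at $a$ are disjoint, so $|U_F|\le N+1$.

Let $U_G$ be the set of children of $a$ in $G[r]$ that are not clean $F$-neighbours. For $u\in U_G$, the tree $T_{r,u}$ contains a marked vertex, since otherwise it would equal $F[a\to u]$ and $u$ would be clean. Hence $|U_G|\le N$.

With $B=T_{r,b}$ we obtain
$$\operatorname{left}(a,b)=\sum_{u:\ F[a\to u]\prec B}|F[a\to u]|\;-\sum_{\substack{u\in U_F\\F[a\to u]\prec B}}|F[a\to u]|\;+\sum_{\substack{u\in U_G\\T_{r,u}\prec B}}|T_{r,u}| .$$
The first sum ranges over an initial segment of the branches of $F$ at $a$. If the segment is non-empty, a formula finds its last branch and reads the sum from (D5). The other two sums have polylogarithmically many terms and are definable by Lemma 3.

**The numbers $\operatorname{off}(r)$.** The components without marked vertices are the same in $F$ and $G$, and have the same canonical roots. Each of the two forests has at most $N$ other components.

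Read from (D5) the total size of the components of $F$ that precede $G[r]$. Subtract the sizes of those among them that contain a marked vertex. Then add the sizes of the components of $G$ that contain a marked vertex and precede $G[r]$. The result is $\operatorname{off}(r)$, and both corrections are definable by Lemma 3. ∎

To prove the main theorem, we keep the snapshot recent by recomputing it in the background, as in [9].

**Proof (of the main theorem).** Let $k=(\log n)^c$. Consider the function that maps a graph $G_0$ to the data of a spanning forest $F$ of $G_0$, coloured as in $G_0$. By Lemma 7 it is computable in logarithmic space. It can therefore be computed in $L=O(\log n)$ first-order rounds, by repeatedly squaring the step relation on the configurations of the machine.

The program counts changes modulo $L$ and so divides time into phases of $L$ changes. At the start of a phase, it copies the input graph. With each change of the phase, it performs one round of the above computation on the copy. The resulting data is used throughout the next phase. During the first phase, it uses the data of the initial graph, which is first-order definable by Lemma 7.

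At every moment, the program thus holds the data of a spanning forest $F$ of an earlier graph $G_0$. The current graph $G$ arises from $G_0$ by at most $J=2Lk$ operations.

Suppose that $G$ is a forest. Then $G_0$ can be made acyclic by deleting at most $J$ edges, so at most $J$ edges of $G_0$ lie outside $F$. Hence $G$ arises from $F$ by at most $2J$ operations, and $|M|\le4J$.

After each change, the program uses Lemma 3 to test whether $|M|\le4J$. If not, it reports that $G$ is not a forest. Otherwise it applies Propositions 9 and 10 with $N=4J$, which is polylogarithmic. This decides whether $G$ is a forest and, if so, defines $\lambda_G$.

For isomorphism, run one copy of the program for each of the two inputs $G$ and $G^*$. Two forests are isomorphic if and only if $\lambda_G(G)=\lambda_{G^*}(G^*)$, which is a first-order condition. In that case, $\lambda_{G^*}^{-1}\circ\lambda_G$ is an isomorphism. If the vertex sets are changing subsets of $[n]$, we keep absent vertices isolated and reserve colour 0 for them. ∎

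Since the program tolerates inputs with cycles, it also applies to graphs that are close to forests.

**Corollary 11.** *For every constant $f$, canonization and isomorphism of uncoloured graphs with a feedback vertex set of size at most $f$ are in* DynFO *under changes of polylogarithmic size.*

*Proof.* For a tuple $\bar z=(z_1,\dots,z_f)$ of distinct vertices, define $G_{\bar z}$ as follows. Remove all edges incident with $\bar z$. Give every vertex a colour that records which $z_i$ it is adjacent to in $G$ and which $z_i$, if any, it equals. The coloured graph $G_{\bar z}$ determines $G$ and $\bar z$.

A change of size $k$ to $G$ causes a change of size at most $2k$ to $G_{\bar z}$. The $f$ initial colours count as part of the first change. We can therefore run the program for all tuples $\bar z$ in parallel.

Among the tuples for which $G_{\bar z}$ is a forest, choose the first one whose relabelled forest is lexicographically least. This is a first-order choice. The least relabelled forest depends only on the isomorphism type of $G$, so the corresponding labelling is canonical for $G$. ∎

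## 8 Changes of Larger Size

A dynamic program has *depth $O(d)$* if each update iterates a first-order formula $O(d)$ times. Its updates are then computed by circuits of polynomial size and depth $O(d)$ with unbounded fan-in.

**Theorem 12.** *Let $k=k(n)\le2^{\sqrt{\log n}}$ be first-order definable.*

1. *Forest canonization and forest isomorphism can be maintained in depth $O(1+\log k/\log\log n)$ under changes of size $k$.*
2. *Update circuits of polynomial size that maintain forest isomorphism under changes of size $k$ have depth $\Omega(\log k/\log\log n)$. This holds even for non-uniform circuits and arbitrary initial auxiliary data.*

*Proof.* For (1), use the program from Section 7, now with $N=O(k\log n)$. The size of $N$ matters only in the applications of Lemma 3. Every update consists of a constant number of successive applications, each made in parallel for all values of its parameters. Each takes $O(1+\log k/\log\log n)$ iterations.

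For (2), we use the usual argument by reduction from parity, cf. [6]. We may assume $k\ge12$. Let $\ell=\lfloor k/4\rfloor-1$. For $y\in\{0,1\}^\ell$, define a forest $G_y$ on the vertices $(i,b)$ with $0\le i\le\ell$ and $b\in\{0,1\}$, and two further vertices $s,t$. Its edges are
$$\{(i-1,b),(i,b\oplus y_i)\}\ \text{ for }1\le i\le\ell,\ b\in\{0,1\},\qquad\{s,(0,0)\},\qquad\{t,(\ell,0)\}.$$
All other vertices of the domain are isolated.

If $y$ has even parity, these edges form two paths with $\ell+3$ and $\ell+1$ vertices. Otherwise they form two paths with $\ell+2$ vertices each. So $G_y$ is isomorphic to $G_{0^\ell}$ if and only if $y$ has even parity.

A single change of size $4\ell+4\le k$ creates both forests from the initial input. Each bit of this change is a constant, a bit of $y$ or the negation of one. After fixing the initial auxiliary data, the update circuit thus computes parity on $\ell$ bits.

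By Håstad's theorem [11], a parity circuit of depth $d$ and size $\sigma$ satisfies $\ell\le(C\log\sigma)^{d}$ for an absolute constant $C$. As $\sigma=n^{O(1)}$, we get $d=\Omega(\log k/\log\log n)$. ∎

In particular, constant depth is possible exactly for polylogarithmic batches.

## 9 Conclusion

Canonical labellings of forests can be maintained in DynFO under batches of polylogarithmic size, the largest size that constant depth allows. For batches of size up to $2^{\sqrt{\log n}}$, we have determined the update depth up to a constant factor.

We leave open whether isomorphism of planar graphs, or of graphs of bounded treewidth, is in DynFO under polylogarithmic batches. Our proof uses that the children of a vertex may be permuted arbitrarily, so that a product records exactly their multiset. In a tree decomposition, only some permutations of the children may be admissible. Extending our approach would require a complete invariant for this situation that still depends affinely on each child.
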